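# A short proof of the Fisher–Lodha theorem by HNN extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fisher and Lodha disproved the Osin–Thom conjecture by constructing, for every $n$, a countable locally free group of normal rank one with first $\ell^2$-Betti number $n$. Their proof relies on Linnell's solution of the strong Atiyah conjecture for free groups. We give a short proof whose only analytic input is that a square-summable function which is constant on an infinite set vanishes there. The groups are iterated HNN extensions of a free group along infinite cyclic subgroups, and such extensions do not change $\ell^2$-homology. The same argument embeds every nontrivial countable torsion-free group in a torsion-free simple group with the same $\ell^2$-Betti numbers.

## 1. Introduction

The *normal rank* $\operatorname{nrk}(G)$ of a group $G$ is the least size of a subset whose normal closure is $G$. Osin and Thom [OT] conjectured that $\beta_1^{(2)}(G)\le \operatorname{nrk}(G)-1$ for torsion-free $G$. They proved this for finitely generated limits of left-orderable amenable groups, and showed that it fails for some simple groups with torsion. Fisher and Lodha disproved the conjecture as follows.

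**Theorem 1** (Fisher–Lodha [FL]). *For every integer $n\ge 0$ there is a countable locally free group $\Gamma_n$ with $\beta_1^{(2)}(\Gamma_n)=n$ and $\operatorname{nrk}(\Gamma_n)=1$. In particular, $\Gamma_n$ is torsion-free and locally indicable.*

**The previous proof.** To my knowledge, the proof in [FL] is the only one in the literature. It defines $\Gamma_n$ as a union of free groups of rank $n+1$ and then takes three steps.

1. It invokes Linnell's theorem [Li], the strong Atiyah conjecture for free groups, to express $\beta_1^{(2)}(\Gamma_n)$ as a dimension over a division ring.
2. It lifts the inclusions of the free groups to chain maps between resolutions. Linear algebra over the division ring shows that these induce isomorphisms on homology.
3. It deduces matching lower and upper bounds for the union.

**What is new.** We keep the groups of [FL] but build them one generator at a time. Each step is then an HNN extension along an infinite cyclic subgroup. That subgroup has no $\ell^2$-homology, so the step changes nothing, and $\Gamma_n$ has the $\ell^2$-homology of the free group we started from.

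This removes Linnell's theorem, the division ring, the chain maps and the dimension counts. It also makes a separate proof that each free group embeds in the next unnecessary. Because the Atiyah conjecture is no longer involved, the argument applies to any countable torsion-free starting group. This gives Corollary 4, which is not in [FL].

The tools are classical. The invertibility in Lemma 2 is well known; see [DL, §1] and [PT, §4.1]. For earlier uses of Mayer–Vietoris sequences to compute $\ell^2$-Betti numbers, see [PT, §3.1] and [FV].

## 2. Definitions and standard facts

We use the same definition of $\ell^2$-Betti numbers as [FL]; see [Lü, Chapter 8]. For a countable group $G$, let $\mathcal N(G)$ be the von Neumann algebra generated by the left translations on $\ell^2(G)$. Let $\mathcal U=\mathcal U(G)$ be the ring obtained from $\mathcal N(G)$ by inverting all non-zero-divisors. With $G$ acting on $\mathcal U$ by right multiplication, $H_p(G;\mathcal U)$ is a left $\mathcal U$-module, and
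$$\beta_p^{(2)}(G)=\dim_{\mathcal U}H_p(G;\mathcal U).$$
The only property of the dimension needed for Theorem 1 is that a free module of rank $n$ has dimension $n$.

If $u,v$ are elements of infinite order in a group $A$, we call
$$B=\langle A,\,t\mid t^{-1}ut=v\rangle$$
an *HNN extension of $A$ along $\mathbb Z$*. We use two textbook facts.

**(A)** The group $A$ embeds in $B$ [HNN]. For every right $B$-module $M$ and every $p\ge0$ there is an exact Mayer–Vietoris sequence
$$H_p(\langle u\rangle;M)\to H_p(A;M)\to H_p(B;M)\to H_{p-1}(\langle u\rangle;M),$$
whose middle map is induced by the inclusion [Br, §VII.9].

**(B)** If $G$ is the union of subgroups $G_0\le G_1\le\cdots$ and $M$ is a right $G$-module, then $H_p(G;M)=\varinjlim H_p(G_k;M)$. This holds because each chain in the bar complex involves only finitely many group elements [Br, §V.5, Exercise 3].

## 3. The proof

**Lemma 2.** *Let $G$ be countable and let $g\in G$ have infinite order. Then $g-1$ is invertible in $\mathcal U=\mathcal U(G)$, and $H_p(\langle g\rangle;\mathcal U)=0$ for all $p$.*

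*Proof.* Let $T\in\mathcal N(G)$. If $(g-1)T=0$, then every function in the range of $T$ is square-summable and constant on each infinite coset $\langle g\rangle h$. Hence $T=0$. If $T(g-1)=0$, then $(g^{-1}-1)T^*=0$, so again $T=0$. Thus $g-1$ is a non-zero-divisor in $\mathcal N(G)$, so it is invertible in $\mathcal U$.

The homology of $\langle g\rangle$ is that of the two-term complex $\mathcal U\to\mathcal U$, $r\mapsto r(g-1)$, so it vanishes. ∎

**Lemma 3.** *Let a countable group $G$ be the union of subgroups $G_0\le G_1\le\cdots$, where each $G_k$ with $k\ge1$ is an HNN extension of $G_{k-1}$ along $\mathbb Z$. Put $\mathcal U=\mathcal U(G)$. Then $H_p(G;\mathcal U)\cong H_p(G_0;\mathcal U)$ as $\mathcal U$-modules for all $p$.*

*Proof.* Apply (A) to $G_{k-1}\le G_k$ with $M=\mathcal U$. The two outer terms vanish by Lemma 2. So the $\mathcal U$-linear map $H_p(G_{k-1};\mathcal U)\to H_p(G_k;\mathcal U)$ induced by inclusion is an isomorphism for every $k$. Now apply (B). ∎

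**Proof of Theorem 1.** For $n=0$, take $\Gamma_0=\mathbb Z$ and use Lemma 2. Let $n\ge1$. Let $G_0$ be the free group on $a,x_1,\dots,x_n$, and for $k\ge 1$ put
$$G_k=\langle\, G_{k-1},\ x_{k+n}\ \mid\ x_{k+n}^{-1}\,a\,x_{k+n}=x_k\,\rangle .$$
Suppose inductively that $G_{k-1}$ is free on $a,x_k,\dots,x_{k+n-1}$. The new relation can be read in two ways.

- It eliminates the generator $x_k$. So $G_k$ is free on $a,x_{k+1},\dots,x_{k+n}$, which continues the induction.
- It conjugates $a$ to $x_k$, and both have infinite order in $G_{k-1}$. So $G_k$ is an HNN extension of $G_{k-1}$ along $\mathbb Z$. In particular, $G_{k-1}\le G_k$.

The union $\Gamma_n=\bigcup_k G_k$ is therefore nontrivial, countable and locally free. Every generator $x_k$ is conjugate to $a$, so $\operatorname{nrk}(\Gamma_n)=1$.

Put $\mathcal U=\mathcal U(\Gamma_n)$. By Lemma 3, $H_1(\Gamma_n;\mathcal U)\cong H_1(G_0;\mathcal U)$. Since $G_0$ is free on $a,x_1,\dots,x_n$, the latter module is
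$$\Big\{(r_0,\dots,r_n)\in\mathcal U^{n+1}\ :\ r_0(a-1)+\sum_{i=1}^n r_i(x_i-1)=0\Big\}.$$
By Lemma 2, $a-1$ is invertible, so $r_1,\dots,r_n$ can be chosen freely and they determine $r_0$. Hence $H_1(\Gamma_n;\mathcal U)\cong\mathcal U^n$ and $\beta_1^{(2)}(\Gamma_n)=n$. ∎

## 4. Complements

Nothing in this section is needed for Theorem 1.

**Identification with the groups of [FL].** Setting $s_{m,i}=x_{mn+i}$ turns our relations into the relations $s_{m,i}=s_{m+1,i}^{-1}\,a\,s_{m+1,i}$ of [FL]. Since $G_0$ is free, Lemma 3 also recovers their result that $\beta_p^{(2)}(\Gamma_n)=0$ for $p\ge2$.

**A check by hand.** The module $H_1(\Gamma_n;\mathcal U)$ can also be read off from the presentation
$$\Gamma_n=\langle a,x_1,x_2,\dots\mid a\,x_{k+n}=x_{k+n}\,x_k\ \ (k\ge1)\rangle,$$
with no exact sequence and no direct limit. Let $C_*$ be the chain complex of the presentation complex with coefficients in $\mathcal U$, and let $e_a,e_1,e_2,\dots$ be the basis of $C_1$. Since $\partial e_a=a-1$ is invertible, the module of $1$-cycles maps isomorphically onto $C_1/\mathcal Ue_a$. The $k$-th $2$-cell has boundary $e_a+(a-1)e_{k+n}-x_{k+n}e_k$. So $H_1(\Gamma_n;\mathcal U)$ has generators $e_1,e_2,\dots$ and defining relations
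$$e_{k+n}=(a-1)^{-1}x_{k+n}\,e_k\qquad(k\ge1).$$
These relations simply define $e_{n+1},e_{n+2},\dots$ in turn, so the module is free on $e_1,\dots,e_n$.

**Simple counterexamples.** Lemma 3 applies equally to the classical embedding of Higman, Neumann and Neumann [HNN] into a group with two conjugacy classes.

**Corollary 4.** *Every nontrivial countable torsion-free group $A$ embeds in a countable torsion-free group $G$ in which all nontrivial elements are conjugate and $\beta_p^{(2)}(G)=\beta_p^{(2)}(A)$ for all $p$.*

*Proof.* Fix $1\ne a\in A$. Put $G_0=A$ and
$$G_k=\langle G_{k-1},\,t_k\mid t_k^{-1}at_k=v_k\rangle,$$
where $1\ne v_k\in G_{k-1}$ is chosen as follows. Once $G_i$ is built, list its nontrivial elements as $g_{i,0},g_{i,1},\dots$. For $k=2^i(2j+1)$ take $v_k=g_{i,j}$, which is available because $i<k$.

An HNN extension of a torsion-free group is torsion-free [LS, Theorem IV.2.4]. So, by induction, each $G_k$ is torsion-free and is an HNN extension of $G_{k-1}$ along $\mathbb Z$. In $G=\bigcup_k G_k$, every nontrivial element equals some $v_k$ and is therefore conjugate to $a$.

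By Lemma 3, $\beta_p^{(2)}(G)=\dim_{\mathcal U(G)}H_p(A;\mathcal U(G))$. For any subgroup $A\le G$ this dimension equals $\beta_p^{(2)}(A)$, by the invariance of $\ell^2$-Betti numbers under induction [Lü, Theorems 6.54(7) and 8.29]. ∎

Taking $A$ free of rank $n+1$ gives a torsion-free *simple* group with first $\ell^2$-Betti number $n$. As in [FL], these counterexamples are not finitely generated, and we make no claim about the finitely generated case of the Osin–Thom conjecture.
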